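\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[top=1.3in,bottom=1.3in,left=1.2in,right=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Heteroclinic connections for decaying potentials]{On the heteroclinic connection problem for potentials that decay at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study heteroclinic connections for the system $U''=\nabla W(U)$ in $\R^N$, $N\geq2$, when the multi-well potential $W$ may decay so fast that the metric with conformal factor $\sqrt W$ is incomplete. Given bounds $k(|x|)\leq\sqrt{W(x)}\leq K(|x|)$ for large $|x|$, we find a condition on $(k,K)$ that is necessary and sufficient for every such potential to have minimizing geodesics, and hence minimizing connections. It contains the known condition $\int^\infty k=\infty$ as a special case. For bounds of the form $a\leq|x|^\beta W(x)\leq A$ we obtain a complete dichotomy. If $\beta\leq2$, or if $2<\beta<4$ and $a\geq A\cos^2(\beta\pi/4)$, every double-well potential has a minimizing connection. In all other cases there is a smooth double-well potential, with non-degenerate wells, that has no heteroclinic connection at all.
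\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how a multi-well potential must behave at infinity for its wells to be joined by heteroclinic orbits. Let $N\geq2$, and let $W:\R^N\to[0,\infty)$ vanish exactly on a finite set $\Z=\{\p_1,\ldots,\p_m\}$ with $m\geq2$. A \emph{heteroclinic connection} between distinct wells $\p_i$ and $\p_j$ is a solution $U:\R\to\R^N$ of
\begin{equation}\label{ode}
U''=\nabla W(U),\qquad U(-\infty)=\p_i,\quad U(+\infty)=\p_j.
\end{equation}
Such orbits are the interface profiles of the vector Allen--Cahn system. They are usually found by minimizing the action
\[
H(U):=\int_\R\frac12|U'|^2+W(U),
\]
see e.g.\ \cite{AF,Rab,Sou}.

We follow the geometric approach of Sternberg \cite{St}, developed by Zuniga and Sternberg \cite{ZS} and by Monteil and Santambrogio \cite{MS1}. In it one minimizes the degenerate length
\[
E(\gamma):=\int\sqrt{W(\gamma)}\,|\gamma'|,
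\]
and then chooses a parametrization for which $H=\sqrt2\,E$. The main results of \cite{ZS} are that any two wells are joined by a minimizing geodesic, and that each arc of this geodesic between consecutive wells is an $H$-minimizing connection. Besides mild local conditions, they require $\liminf_{|x|\to\infty}W(x)>0$. In \cite{MS1} and \cite[Proposition 2.7]{FGN} the hypothesis at infinity is
\begin{equation}\label{complete}
\sqrt{W(x)}\geq k(|x|)\ \text{ for large }|x|,\qquad\text{where }\int^\infty k(r)\,dr=\infty.
\end{equation}
To our knowledge this is the weakest explicit hypothesis at infinity in the literature. It cannot simply be dropped, see \cite[Appendix A]{MS2}. For potentials comparable to $|x|^{-\beta}$ it means $\beta\leq2$. The later works \cite{AMZ,IM,MS2} assume instead, as an abstract hypothesis, that the minimization can be confined to a bounded or suitably compact set.

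Condition \eqref{complete} places infinity at infinite distance, and this is more than one needs. It is enough that an excursion to infinity is never cheaper than a detour around a large ball. The cost of the detour is governed by an \emph{upper} bound on $W$, so we work with two-sided bounds $k(|x|)\leq\sqrt{W(x)}\leq K(|x|)$.

In \S\ref{sec:geo} we introduce a condition (A3) on the pair $(k,K)$. We show that it yields minimizing geodesics for every potential within the bounds, cf.\ Theorem~\ref{thm:geo}. We also show that whenever it fails, some double-well potential within the bounds has no minimizing geodesic between its wells, cf.\ Theorem~\ref{thm:nec}.

In \S\ref{sec:het} we deduce that (A3) is necessary and sufficient for the existence theorem of \cite{ZS} to hold throughout the class, cf.\ Theorem~\ref{thm:main}. We then turn to connections that need not be minimizing. For the bounds $a\leq|x|^\beta W(x)\leq A$ we prove that every double-well potential has a connection if and only if
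\begin{equation}\label{range}
\beta\leq2,\qquad\text{or}\qquad 2<\beta<4\ \text{ and }\ a\geq A\cos^2\frac{\beta\pi}{4},
\end{equation}
cf.\ Theorem~\ref{thm:power}. In particular, for potentials asymptotic to a multiple of $|x|^{-\beta}$ the critical exponent is $4$ rather than $2$. A final example shows that for general bounds, (A3) is not necessary for the existence of non-minimizing connections.

Some of the ideas come from celestial mechanics. The inversion $y=x/|x|^2$ turns the tail $|x|^{-\beta}$ into the singular potential $|y|^{\beta-4}$, and escape to infinity into a collision. Our treatment of radial tails is a variant of Marchal's method for excluding collisions by averaging over variations \cite{Mar,FT}. For homogeneous anisotropic potentials, the transition between colliding and non-colliding minimizers was analyzed by Barutello, Terracini and Verzini \cite{BTV}. The constant in \eqref{range} is implicit in their lower bound \cite[\S2]{BTV} for the angle swept by a planar parabolic orbit.

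\section{Existence of minimizing geodesics}\label{sec:geo}

\subsection{Geometric framework}

We write $B_r$ for the open ball of radius $r$ about the origin, $\Pi$ for the hyperplane $\{x_1=0\}$, and $\theta(x)\in[0,\pi]$ for the angle between $x\neq0$ and $e_1$. Our standing assumption is
\begin{itemize}
\item[(A1)] $W:\R^N\to[0,\infty)$ is continuous, and its zero set $\Z$ consists of $m\geq2$ points $\p_1,\ldots,\p_m$.
\end{itemize}
As in \cite{ZS}, let $Lip_\Z(p,q)$ be the set of continuous curves $\gamma:[0,1]\to\R^N$ from $p$ to $q$ that are locally Lipschitz on $\{t:\gamma(t)\notin\Z\}$, and put
\[
d(p,q):=\inf\{E(\gamma):\gamma\in Lip_\Z(p,q)\}.
\]
A curve attaining this infimum is a \emph{minimizing geodesic}. We use the following known result.

\begin{thm}[{\cite[Theorem 2.5]{ZS}; see also \cite{MS1}}]\label{thm:ZS}
If \emph{(A1)} holds and $\liminf_{|x|\to\infty}W(x)>0$, then any two distinct points of $\R^N$ are joined by a minimizing geodesic.
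\end{thm}

Fix continuous functions $k,K:[0,\infty)\to(0,\infty)$ with $k\leq K$, and set
\[
T(r):=\int_r^\infty k(s)\,ds\in(0,\infty].
\]
For a continuous $G\geq0$ on $\R^N$ let $E_G(\sigma):=\int G(\sigma)|\sigma'|$. We write $E_K$ when $G(x)=K(|x|)$. Our assumptions at infinity are
\begin{itemize}
\item[(A2)] $k(|x|)\leq\sqrt{W(x)}\leq K(|x|)$ for all sufficiently large $|x|$.
\item[(A3)] For arbitrarily large values of $r$, there is a Lipschitz curve $\sigma:[0,1]\to\R^N$ from $re_1$ to $\Pi$ with $E_K(\sigma)\leq T(r)$.
\end{itemize}
By itself (A2) is no restriction, since for large $r$ one may take $k(r)$ and $K(r)$ to be the extreme values of $\sqrt W$ on $\partial B_r$. Condition (A3) says that a quarter turn around the origin at the highest permitted cost is no more expensive than escape to infinity at the lowest. It holds trivially when $\int^\infty k=\infty$.

We will often use the following elementary bound. If $G(x)\geq k(|x|)$ for $r\leq|x|\leq r'$, then
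\begin{equation}\label{radial}
E_G(\sigma)\geq\int_r^{r'}k(s)\,ds\qquad\text{for every curve $\sigma$ meeting both $\partial B_r$ and $\partial B_{r'}$.}
\end{equation}

\subsection{Sufficiency of (A3)}

\begin{thm}\label{thm:geo}
Assume \emph{(A1)--(A3)}. Then any two distinct points $p,q\in\R^N$ are joined by a minimizing geodesic.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Choose $R_0$ so that $B_{R_0}$ contains $p$, $q$ and $\Z$, and so that the bounds in (A2) hold for $|x|\geq R_0$. We first produce a uniformly bounded minimizing sequence for $d(p,q)$. If $\int^\infty k=\infty$, every minimizing sequence is bounded by \eqref{radial}. In Steps 1 and 2 we therefore assume that $T$ is finite.

\smallskip
\noindent{\bf Step 1.} Take $r>R_0$ and $\sigma$ as in (A3), with $r$ so large that $2T(r)<T(R_0)$. We claim that any two points $y,z\in\partial B_r$ are joined by a Lipschitz curve with $E\leq2T(r)$ that lies in a ball independent of $y$ and $z$.

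By \eqref{radial}, $\sigma$ does not meet $\partial B_{R_0}$. We may assume that $\sigma$ first meets $\Pi$ at time $1$. The functions $\rho:=|\sigma|$ and $\vartheta:=\theta(\sigma)$ are Lipschitz, with $\vartheta(0)=0$, $\vartheta(1)=\pi/2$ and $\rho'^2+\rho^2\vartheta'^2\leq|\sigma'|^2$ a.e.

In a plane through $0$, $y$ and $z$, choose polar coordinates with $y=(r,0)$ and $z=(r,\alpha)$, where $0\leq\alpha\leq\pi$. The curve $(\rho,\alpha\vartheta/\pi)$ joins $y$ to the line at angle $\alpha/2$, and its $E_K$-length is at most $E_K(\sigma)\leq T(r)$. Together with its mirror image in that line it joins $y$ to $z$. The resulting curve lies in $\{R_0\leq|x|\leq\max\rho\}$, where $\sqrt W\leq K$. This proves the claim.

\smallskip
\noindent{\bf Step 2.} Let $\gamma_n$ be a minimizing sequence and $M_n:=\max|\gamma_n|$. If $M_n$ has a bounded subsequence we are done, so suppose that $M_n\to\infty$. By \eqref{radial}, the arc of $\gamma_n$ between its first and last visits to $\partial B_r$ has $E\geq2T(r)-2T(M_n)$. Replace this arc by the curve from Step 1. The new curves are uniformly bounded, and their lengths are at most $E(\gamma_n)+2T(M_n)$, which tends to $d(p,q)$.

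\smallskip
\noindent{\bf Step 3.} Let $B_{R_1}$, with $R_1\geq R_0$, contain a minimizing sequence, and put $\widetilde W(x):=W(x)+(|x|-R_1)_+^2$. Then $\widetilde W\geq W$, with equality in $B_{R_1}$. Hence $W$ and $\widetilde W$ have the same zeros and give the same distance from $p$ to $q$. Theorem~\ref{thm:ZS} provides a minimizing geodesic $\gamma_*$ for $\widetilde W$, and $E(\gamma_*)\leq E_{\sqrt{\widetilde W}}(\gamma_*)=d(p,q)$.
\end{proof}

\subsection{Necessity of (A3)}

\begin{thm}\label{thm:nec}
Suppose that $(k,K)$ violates \emph{(A3)}. Then there is a potential satisfying \emph{(A1)} and \emph{(A2)}, with $m=2$, whose wells are not joined by a minimizing geodesic. If $k(|x|)$ and $K(|x|)$ are smooth on $\R^N$, then $W$ may be taken smooth, with positive definite Hessian at both wells.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Since (A3) fails, $T$ is finite and there is $R>0$ such that
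\begin{equation}\label{fail}
E_K(\sigma)>T(r)\qquad\text{for all $r\geq R$ and all Lipschitz curves $\sigma$ from $re_1$ to $\Pi$.}
\end{equation}
If $k(r)=K(r)$ for all large $r$, we increase $R$ so that $k=K$ on $[R,\infty)$. Put $x_0:=(R+1)e_1$ and $T_0:=T(R+1)$. Let $\mathcal C$ be the set of Lipschitz curves from $x_0$ to $\Pi$, and let $\ell(F):=\inf_{\mathcal C}E_F$. We call a continuous function $F$ on $\R^N$ \emph{admissible} if
\begin{itemize}
\item $F$ is even in $x_1$, and $k(|x|)\leq F(x)\leq K(|x|)$ for all $x$;
\item $F(re_1)=k(r)$ for $r\geq R+1$;
\item $E_F(\gamma)>T_0$ for every $\gamma\in\mathcal C$.
\end{itemize}

\smallskip
\noindent{\bf Step 1.} \emph{There is an admissible function.} If $k=K$ on $[R,\infty)$, take $F(x)=K(|x|)$. Otherwise $\int_r^\infty K>T(r)$ for every $r$. Let $\delta(r)$ be the infimum of $E_K$ over curves from $re_1$ to $\Pi$. This is a continuous function of $r$, and we claim that $\delta(r)>T(r)$ for $r\geq R$. If a minimizing sequence is bounded, the infimum is attained and \eqref{fail} applies. If it is unbounded, then $\delta(r)\geq\int_r^\infty K$. The claim follows.

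Choose a continuous function $w:[R,\infty)\to(0,\pi/4)$ with $rK(r)w(r)<\delta(r)-T(r)$, and let
\[
V:=\{x:|x|\geq R,\ \theta(x)\leq w(|x|)\}.
\]
Take a smooth $\chi:\R^N\to[0,1]$ that is even in $x_1$, equals $1$ on $\{re_1:r\geq R+1\}$, and vanishes on $\{x_1\geq0\}\setminus V$. Set $F:=K-\chi\,(K-k)$.

Let $\gamma\in\mathcal C$, stopped at its first visit to $\Pi$. Let $y$ be its last point in $V$, and $r:=|y|$. The part of $\gamma$ before $y$ has $E_F\geq T_0-T(r)$ by \eqref{radial}; the bound is trivial if $r<R+1$. Along the remaining part $F=K$. Since $re_1$ is joined to $y$ by a circular arc with $E_K\leq rK(r)w(r)$, this part has $E_F\geq\delta(r)-rK(r)w(r)>T(r)$. Thus $E_F(\gamma)>T_0$.

\smallskip
\noindent{\bf Step 2.} \emph{There is an admissible $F$ with $\ell(F)=T_0$.} Let $F_0$ be the function from Step 1, and suppose that $\ell(F_0)>T_0$. We lower it near a sequence of large spheres.

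Assume that $F_{j-1}$ is admissible and $\ell(F_{j-1})>T_0$. As $k$ is integrable, we can pick $\rho_j>\rho_{j-1}+2$ (with $\rho_0:=R+1$) such that $\frac\pi2\rho_jk(\rho_j)<1/j$. Let $\chi_j:\R^N\to[0,1]$ be smooth and radial, equal to $1$ on $\partial B_{\rho_j}$ and to $0$ where $||x|-\rho_j|\geq1$. Consider
\[
F^s:=F_{j-1}-s\chi_j\,(F_{j-1}-k),\qquad 0\leq s\leq1.
\]
The ratio $F^{s'}/F^s$ tends to $1$ uniformly as $s'\to s$, so $\ell(F^s)$ is continuous in $s$. Following the axis from $x_0$ to $\rho_je_1$ and then a quarter circle, we see that $\ell(F^1)<T_0+1/j$. Hence for some $s$ the function $F_j:=F^s$ satisfies $T_0<\ell(F_j)<T_0+1/j$. In particular it is admissible.

The sequence $F_j$ is non-increasing, and on each bounded set it is eventually independent of $j$. Its limit $F$ is therefore admissible, and $\ell(F)=T_0$.

\smallskip
\noindent{\bf Step 3.} \emph{Insertion of the wells.} Let $D(x)$ be the $E_F$-distance from $x_0$ to $x$. Fix $\e>0$ so small that $\{D\leq2\e\}$ is a compact subset of $\{x_1>0\}$. Each point of $\{D\leq\e\}$ is then joined to $x_0$ by an $E_F$-minimizing curve. Let $\phi:[0,\infty)\to[0,1]$ be smooth and positive on $(0,\infty)$, with $\phi(s)=s$ near $0$ and $\phi(s)=1$ for $s\geq\e$. Put $\kappa:=\int_0^\e(1-\phi)$. Define $\sqrt W:=\phi(D)F$ on $\{x_1\geq0\}$, and extend $W$ evenly in $x_1$. Then (A1) and (A2) hold, with $\Z=\{x_0,-x_0\}$.

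Take $\gamma\in\mathcal C$, stopped at its first visit to $\Pi$, and let $y$ be its last point with $D=\e$. Replace the part before $y$ by an $E_F$-minimizing curve, along which $D$ is the $E_F$-arclength. The new curve has $E\leq E_F(\gamma)-\kappa$. Reflecting it in $\Pi$ and using Step 2, we get $d(x_0,-x_0)\leq2(T_0-\kappa)$.

Now let $\gamma\in Lip_\Z(x_0,-x_0)$. Consider its arc up to the first visit to $\Pi$, and define $y$ as before. Since $|(D\circ\gamma)'|\leq F(\gamma)|\gamma'|$, the part before $y$ has $E\geq\int_0^\e\phi=\e-\kappa$. The part after $y$ has $E=E_F>T_0-\e$, because $F$ is admissible and $y$ is joined to $x_0$ by a curve with $E_F=\e$. The same bounds apply to the arc of $\gamma$ after its last visit to $\Pi$. Hence $E(\gamma)>2(T_0-\kappa)$, and $\gamma$ is not minimizing.

Finally, if the bounds are smooth then so is $F$. For small $\e$, the function $D^2$ is then smooth on $\{D<2\e\}$, with a non-degenerate minimum at $x_0$. Since $W=D^2F^2$ near $x_0$, the last assertion follows.
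\end{proof}

\subsection{Two explicit cases}

\begin{prop}\label{prop:cases}
Condition \emph{(A3)} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $k(r)=\sqrt a\,r^{-\beta/2}$ and $K(r)=\sqrt A\,r^{-\beta/2}$ for $r\geq1$, where $0<a\leq A$ and \eqref{range} holds.
\item[(ii)] $k=K$ and $\limsup_{r\to\infty}rT(r)=\infty$.
\end{enumerate}
\end{prop}

Case (ii) covers every potential that is radial near infinity and satisfies $|x|^4W(x)\to\infty$, however slowly and with no monotonicity.

\begin{proof}[Proof of Proposition~\ref{prop:cases}]
We may assume that $T$ is finite, and we work in the $(x_1,x_2)$-plane.

(i) Here $\mu:=\beta/2-1\in(0,1)$ and $T(r)=\sqrt a\,r^{-\mu}/\mu$ for $r\geq1$. With $z=x_1+ix_2$, the map $z\mapsto z^{-\mu}$ takes the first quadrant onto a sector of opening $\mu\pi/2<\pi/2$. On $\{|z|\geq1\}$ it turns $E_K$ into $\sqrt A/\mu$ times Euclidean length. Drop the perpendicular from the point $r^{-\mu}$ to the other side of the sector. This segment avoids the vertex, and its preimage $\sigma$ joins $re_1$ to $\Pi$ within $\{|z|\geq r\}$. We have
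\[
E_K(\sigma)=\frac{\sqrt A}{\mu}\,r^{-\mu}\sin\frac{\mu\pi}2\leq T(r),
\]
because $\sin^2(\mu\pi/2)=\cos^2(\beta\pi/4)$.

(ii) The inversion $y=x/|x|^2$ turns $E_K$ into $\int g(|y|)\,|dy|$, where $g(\rho):=\rho^{-2}k(1/\rho)$. Put $\Phi(\rho):=\int_0^\rho g=T(1/\rho)$. Suppose that (A3) fails. Then for some $\rho_0>0$, every curve from $\rho_0e_1$ to $\Pi$ that avoids the origin has $g$-length greater than $\Phi(\rho_0)$.

For $0<\e<\rho_0$, follow a tangent line from $\rho_0e_1$ to the circle $|y|=\e$, and then follow this circle to $\Pi$. The circular arc subtends the angle $\arcsin(\e/\rho_0)\leq\pi\e/(2\rho_0)$. Therefore
\[
\Phi(\rho_0)\leq\int_\e^{\rho_0}\frac{\rho\,g(\rho)}{\sqrt{\rho^2-\e^2}}\,d\rho+\frac{\pi}{2\rho_0}\,\e^2g(\e).
\]
We multiply by $\e^{-2}$ and integrate over $\eta<\e<\rho_0$. Since
\[
\int_\eta^\rho\frac{\rho\,d\e}{\e^2\sqrt{\rho^2-\e^2}}=\frac{\sqrt{\rho^2-\eta^2}}{\rho\,\eta}\leq\frac1\eta,
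\]
we obtain
\[
\Big(\frac1\eta-\frac1{\rho_0}\Big)\Phi(\rho_0)\leq\frac{\Phi(\rho_0)-\Phi(\eta)}{\eta}+\frac{\pi}{2\rho_0}\Phi(\rho_0).
\]
Thus $\Phi(\eta)/\eta\leq(1+\pi/2)\Phi(\rho_0)/\rho_0$ for all $\eta<\rho_0$. This says that $rT(r)$ is bounded for large $r$, a contradiction.
\end{proof}

\section{Existence of heteroclinic connections}\label{sec:het}

\subsection{Minimizing connections}

For distinct $p,q\in\Z$, we say that $U$ is an \emph{$H$-minimizer from $p$ to $q$} if it minimizes $H$ among all maps in $H^1_{loc}(\R;\R^N)$ with limits $p$ at $-\infty$ and $q$ at $+\infty$. A minimizing geodesic cannot leave a well and later return to it, since the loop could be deleted. It therefore visits its wells in a definite order.

\begin{thm}\label{thm:main}
\emph{(i)} Assume \emph{(A1)--(A3)}. Then any two distinct wells are joined by a minimizing geodesic. If $q_1,\ldots,q_J$ are the wells visited by such a geodesic, in order, then its arc from $q_i$ to $q_{i+1}$ can be reparametrized as an $H$-minimizer $U_i$ from $q_i$ to $q_{i+1}$, with
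\[
H(U_i)=\sqrt2\,d(q_i,q_{i+1}).
\]
Each $U_i$ is a classical solution of $U''=\nabla W(U)$ on $\R$ if $W\in C^1(\R^N)$. The same is true if $W\in C^1(\R^N\setminus\Z)$ and $W(x)\leq C\operatorname{dist}(x,\Z)^2$ near $\Z$.

\emph{(ii)} If $(k,K)$ violates \emph{(A3)}, there is a potential satisfying \emph{(A1)} and \emph{(A2)}, with $m=2$, that has no $H$-minimizer between its wells.
\end{thm}

\begin{cor}\label{cor:two}
Assume \emph{(A1)--(A3)} and $W\in C^1(\R^N)$. If $\p_i\neq\p_j$ and
\[
d(\p_i,\p_j)<d(\p_i,q)+d(q,\p_j)\qquad\text{for all }q\in\Z\setminus\{\p_i,\p_j\},
\]
then \eqref{ode} has an $H$-minimizing solution. In particular this is so whenever $m=2$.
\end{cor}

Theorem~\ref{thm:main}(i) contains \cite[Theorem 3.1]{ZS}, where $k$ may be taken constant. It also contains the extension of that theorem to \eqref{complete}. The passage from $E$ to $H$ is the usual one, cf.\ \cite{St,ZS,MS1}, and we include it for completeness.

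\begin{lem}\label{lem:equi}
Assume \emph{(A1)}, and let $p,q\in\Z$ be distinct.
\begin{enumerate}
\item[(i)] If $U\in H^1_{loc}(\R;\R^N)$ has limits $p,q$ at $\mp\infty$ and $H(U)<\infty$, then $U$ can be reparametrized as a curve $\gamma\in Lip_\Z(p,q)$, and $\sqrt2\,E(\gamma)\leq H(U)$.
\item[(ii)] If $\gamma\in Lip_\Z(p,q)$ meets $\Z$ only at its endpoints, it can be reparametrized as a Lipschitz map $U$ on $\R$ with limits $p,q$ and $|U'|^2=2W(U)$ a.e. In particular $H(U)=\sqrt2\,E(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:equi}]
(i) We have $\sqrt{2W(U)}\,|U'|\leq\frac12|U'|^2+W(U)$. Take as the new parameter a suitable multiple of $\int_{-\infty}^t\big(\sqrt{W(U)}\,|U'|+e^{-|s|}\big)\,ds$. In this parameter the curve is locally Lipschitz wherever $W>0$.

(ii) Parametrize the open arc by Euclidean arclength $s$, ranging over an open interval. The function $t(s):=\int^s(2W(\gamma))^{-1/2}$ is a $C^1$ diffeomorphism onto an open interval $I$. Put $U(t):=\gamma(s(t))$ on $I$, and extend $U$ by the constants $p$ and $q$ if $I\neq\R$.
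\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:two}]
(i) The geodesic exists by Theorem~\ref{thm:geo}, and each of its arcs is minimizing. Apply Lemma~\ref{lem:equi}(ii) to the arc from the last visit to $q_i$ to the first visit to $q_{i+1}$. This gives $U_i$ with $H(U_i)=\sqrt2\,d(q_i,q_{i+1})$, and $U_i$ is an $H$-minimizer by Lemma~\ref{lem:equi}(i).

On any open interval where $U_i$ stays in an open set on which $W$ is $C^1$, it is a weak solution of $U''=\nabla W(U)$, and hence a classical one. Under the quadratic bound we have $|U_i'|\leq C'\operatorname{dist}(U_i,\Z)$ near $\Z$. By Gronwall's inequality, $U_i$ then never reaches $\Z$. Finally, the strict triangle inequality forces $J=2$, which gives the corollary.

(ii) Take $W$ from Theorem~\ref{thm:nec}. Every curve in $Lip_\Z(\p_1,\p_2)$ contains an arc from $\p_1$ to $\p_2$ that meets $\Z$ only at its endpoints. So $\inf H\leq\sqrt2\,d(\p_1,\p_2)$ by Lemma~\ref{lem:equi}(ii). Since there is no minimizing geodesic, Lemma~\ref{lem:equi}(i) gives $H(U)>\sqrt2\,d(\p_1,\p_2)$ for every competitor $U$.
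\end{proof}

\subsection{Potentials with no connection at all}

Theorem~\ref{thm:main}(ii) does not rule out local minimizers or saddle points of $H$. For power-law bounds we can exclude these as well.

\begin{thm}\label{thm:power}
Let $\beta\in\R$ and $0<a\leq A$, and consider potentials satisfying
\begin{equation}\label{pinch}
a\leq|x|^\beta\,W(x)\leq A\qquad\text{for all sufficiently large }|x|.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{range} holds, the conclusions of Theorem~\ref{thm:main}\emph{(i)} hold for every $W$ satisfying \emph{(A1)} and \eqref{pinch}. In particular, every such $C^1$ potential with two wells has an $H$-minimizing heteroclinic connection.
\item[(ii)] If \eqref{range} fails, there is a potential $W\in C^\infty(\R^N)$ satisfying \emph{(A1)} and \eqref{pinch}, with $m=2$ and with positive definite Hessian at both wells, for which \eqref{ode} has no solution. If $\beta\geq4$, one can take $W(x)=A|x|^{-\beta}$ for large $|x|$.
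\end{enumerate}
\end{thm}

Part (i) follows from Proposition~\ref{prop:cases}(i). For part (ii) we use the classical Hamilton--Jacobi ansatz $W=\frac12|\nabla u|^2$ on a region that confines the orbits leaving $\p_1$. There these orbits are gradient lines of $u$, so we can steer all of them at once. Each will either stay far from the origin, or pass by $\p_2$ and be trapped on its way to a circular orbit. We begin with the angular profile of $u$ at infinity.

\begin{lem}\label{lem:h}
Suppose that \eqref{range} fails, and let $\mu:=\beta/2-1>0$. There are $\theta_*\in(0,\pi]$ and a smooth even function $h:\R\to\R$, which is also even about $\pi$ if $\theta_*=\pi$, such that
\begin{gather*}
h'>0\ \text{ on }(0,\theta_*),\qquad h'(\theta_*)=0,\qquad h''(0)>0,\qquad h_*:=h(\theta_*)=-h(0)>0,\\
2a\leq\mu^2h^2+h'^2\leq2A\quad\text{on }[0,\pi].
\end{gather*}
If $\beta\geq4$, one can arrange that $\mu^2h^2+h'^2\equiv2A$.
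\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
If $\mu\geq1$, take $\theta_*=\pi/\mu$ and $h(\theta)=-\mu^{-1}\sqrt{2A}\cos\mu\theta$.

If $\mu<1$, then $a<A\sin^2(\mu\pi/2)$. We can therefore fix $\delta\in(0,\pi/2)$ with $a\leq A\sin^2(\mu(\pi/2-\delta))$. Let $\zeta$ be smooth and odd, with $\zeta'(0)>0$, $0<\zeta\leq1$ on $(0,1]$, and $\zeta=1$ on $[\sin\delta,1]$. Put $\theta_*=\pi$ and
\[
\eta(\theta):=\int_{\pi/2}^\theta\zeta(\sin s)\,ds,\qquad h(\theta):=\mu^{-1}\sqrt{2A}\,\sin(\mu\eta(\theta)).
\]
The function $\eta$ is even about $0$ and $\pi$ and odd about $\pi/2$, and $|\eta|\leq\pi/2$. This gives the first list of properties. Moreover
\[
\mu^2h^2+h'^2=2A\big(\sin^2\mu\eta+\eta'^2\cos^2\mu\eta\big)\leq2A.
\]
Equality holds on $[\delta,\pi-\delta]$. On the rest of $[0,\pi]$ we have $|\eta|\geq\pi/2-\delta$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}(ii)]
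We write $r=|x|$ and $\theta=\theta(x)$. Let $\psi(x)\in[0,\pi]$ be the angle between $x$ and $e_2$. On $\{x_1>0\}$ the function $\psi$ is smooth, $\nabla\psi$ is orthogonal to $x$, and $|\nabla\psi|=1/r$.

\smallskip
\noindent{\bf Step 1.} \emph{The function $u$.} Choose smooth non-negative functions $g,\lambda,b,\chi$ of $r$ as follows.
\begin{itemize}
\item $g=0$ for $r\leq9$, $g>0$ for $r>9$, and $g=r^{-\mu}$ for $r\geq10$.
\item $\lambda=1$ for $r\leq9$ and $\lambda=0$ for $r\geq12$. The difference $\lambda-h_*|g'|$ is positive for $r<11$, negative for $r>11$, and has a simple zero at $r=11$.
\item $b$ is supported in $[4,7]$, with $b'(6)=-3$ and $b''>0$ on $(6,7)$.
\item $\chi$ is non-increasing, with $\chi=1$ for $r\leq5/2$ and $\chi=0$ for $r\geq3$.
\end{itemize}
Then $b>0$ on $[6,7)$, and there is exactly one $r_2\in(6,7)$ with $b'(r_2)=-1/2$. Define
\[
u(x):=-\int_0^r\lambda(s)\,ds+g(r)h(\theta)-b(r)(1-\cos\theta)+\chi(r)\psi(x),
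\]
and consider the closed set
\[
\Omega:=\{r\geq8,\ \theta\leq\theta_*\}\ \cup\ \{6\leq r\leq8\}\ \cup\ \{2\leq r\leq6,\ \theta\leq\tfrac\pi3+\tfrac14\}.
\]
Since $\frac\pi3+\frac14<\frac\pi2$, and by the symmetries of $h$, the function $u$ is smooth near $\Omega$. We claim that its only critical points in $\Omega$ are a non-degenerate minimum at $\p_1:=11e_1$ and a non-degenerate saddle at $\p_2:=-r_2e_1$.

For $r>9$ we have $u_\theta=gh'$, which vanishes in $\Omega$ only for $\theta=0$ and $\theta=\theta_*$. On $\theta=\theta_*$ we have $u_r=-\lambda+h_*g'<0$. On $\theta=0$ we have $u_r=-\lambda-h_*g'$, which vanishes only at $r=11$. At that point $u_{rr}>0$ and $u_{\theta\theta}=g\,h''(0)>0$. The mixed derivatives vanish on the axis by symmetry.

For $3\leq r\leq9$ we have
\begin{equation}\label{middle}
u_r=-1-b'(r)(1-\cos\theta),\qquad u_\theta=-b(r)\sin\theta.
\end{equation}
Where $b=0$, also $b'=0$, so $u_r=-1$. The same value holds on $\theta=0$. A critical point in $\Omega$ must therefore have $\theta=\pi$, $r\geq6$ and $b'(r)=-1/2$, so it is $\p_2$. There $u_{rr}=-2b''<0$ and $u_{\theta\theta}=b>0$.

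Finally, for $2\leq r\leq3$ we have $u_r=-1+\chi'\psi\leq-1$. This proves the claim.

\smallskip
\noindent{\bf Step 2.} \emph{The potential.} Let $\nu$ be a smooth function with $\nu(1)=0$, $\nu>0$ on $(1,\infty)$ and $\nu=1$ on $[3/2,\infty)$. Let $W_0$ be a smooth, positive, radial function on $\R^N$ with
\[
2W_0=r^{-2}+\nu(r)^2\quad\text{for }1\leq r\leq5/2,\qquad W_0=Ar^{-\beta}\quad\text{for }r\geq12.
\]
Let $O\subset\{r>3/2\}$ be an open neighborhood of $\Omega$ on which $u$ is smooth and has no critical points other than $\p_1$ and $\p_2$. Take a smooth $\varphi:\R^N\to[0,1]$ that is supported in $O$ and equals $1$ near $\Omega$. Set
\[
W:=\tfrac12\varphi\,|\nabla u|^2+(1-\varphi)W_0.
\]
Then $W$ is smooth and vanishes only at $\p_1$ and $\p_2$. At these points $D^2W=(D^2u)^2$ is positive definite. For $r\geq12$ we have $|\nabla u|^2=r^{-\beta}(\mu^2h^2+h'^2)$ in $O$. So Lemma~\ref{lem:h} gives \eqref{pinch}, and it gives $W=Ar^{-\beta}$ there if $\beta\geq4$. In $O\cap\{r\leq5/2\}$ we have $|\nabla u|^2=1+r^{-2}=2W_0$. Hence
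\begin{equation}\label{core}
W=W_0\qquad\text{for }r\leq5/2.
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{Orbits leaving $\p_1$ are gradient lines.} Let $U$ solve $U''=\nabla W(U)$ on $\R$, with $U(-\infty)=\p_1$. Then $U''\to0$ at $-\infty$, and hence $U'\to0$ there. Near $\Omega$ we have $\nabla W=D^2u\,\nabla u$. So as long as $U$ stays near $\Omega$, the vector $Y:=U'-\nabla u(U)$ satisfies
\[
Y'=-D^2u(U)\,Y.
\]
Since $D^2u$ is positive definite near $\p_1$, the function $|Y|$ is non-increasing near $-\infty$. It also tends to $0$ at $-\infty$, so it vanishes for very negative times. As the equation for $Y$ is linear, we conclude that $U'=\nabla u(U)$ for as long as $U$ remains in the neighborhood of $\Omega$ where $\varphi=1$.

\smallskip
\noindent{\bf Step 4.} \emph{No such orbit tends to $\p_2$.} We follow $U$ through four regions. Along the way we check that it does not leave $\Omega$ before reaching $r=2$.

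\emph{The region $r\geq8$.} Here $\nabla u$ is tangent to the cone $\{\theta=\theta_*\}$, which is a half-line if $\theta_*=\pi$. By uniqueness for the gradient flow, $\theta(U)<\theta_*$. On the sphere $r=8$ we have $u_r=-1$. So either $U$ stays in $\{r>8\}$ forever, or it crosses this sphere exactly once, at a point with $\theta<\pi$.

\emph{The region $3\leq r\leq8$.} By \eqref{middle}, $(\cos\theta)'=r^{-2}b\sin^2\theta\geq0$ along $U$. Thus $\theta$ is non-increasing, and $U$ cannot tend to $\p_2$ while it stays in this region. On the sphere $r=6$ we have $u_r=2-3\cos\theta$, which is positive for $\theta\geq\pi/3$. So $U$ can reach this sphere from outside only with $\theta<\pi/3$, and the inequality then persists. If $U$ never reaches $r=3$ we are done. Otherwise it arrives there with $\theta<\pi/3$.

\emph{The region $2\leq r\leq3$.} Here $r'\leq-1$, so $U$ reaches $r=2$ within unit time. The direction $U/|U|$ moves with speed $\chi/r^2\leq1/4$, so $\theta<\frac\pi3+\frac14$ throughout. At $r=2$ we have $U'=-U/|U|+\nabla\psi(U)$. At that moment $r'=-1$, the energy $\frac12|U'|^2-W(U)$ is zero, and the angular momentum has magnitude $r|\nabla\psi|=1$.

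\emph{The region $r\leq2$.} By \eqref{core} the potential is radial here, so both energy and angular momentum are conserved. For $1\leq r\leq5/2$ they give
\[
r'^2=2W_0-r^{-2}=\nu(r)^2.
\]
By continuity of $r'$, we have $r'=-\nu(r)$ as long as $r>1$. Since $\nu$ is smooth and $\nu(1)=0$, the orbit remains in $\{1<r\leq2\}$ for all later times.

In no case does $U$ tend to $\p_2$. Reversing time, we see that there is no connection from $\p_2$ to $\p_1$ either.
\end{proof}

\subsection{Remarks on non-minimizing connections}

In view of Theorem~\ref{thm:power}, one might expect that whenever (A3) fails, some double-well potential within the bounds has no connection at all. This is false. Let $k=K$, with
\[
k(r)=r^{-4}(2+\sin r)\qquad\text{for }r\geq1.
\]

We first check that (A3) fails. For $r\geq1$ we have $T(r)\leq r^{-3}\leq rk(r)$. So on $\{|x|\geq1\}$ the differential of the map $x\mapsto T(|x|)\,x/|x|$ has norm at most $K(|x|)$. For large $r$, a curve $\sigma$ as in (A3) would stay in $\{|x|\geq1\}$, by \eqref{radial}. Its image would join $T(r)e_1$ to a non-zero point of $\Pi$, and would thus have Euclidean length greater than $T(r)$. This contradicts $E_K(\sigma)\leq T(r)$. By Theorem~\ref{thm:main}(ii), some double-well potential with this tail has no $H$-minimizer.

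Nevertheless, every $C^1$ double-well potential with this tail has a heteroclinic connection. Let $\rho$ be a large multiple of $2\pi$, so that $(r^2k^2)'>0$ at $r=\rho$. Outside $B_\rho$, replace $W$ by a radial function $w(r)$ that matches it to first order on $\partial B_\rho$, satisfies $(r^2w)'>0$, and has a positive limit at infinity. Corollary~\ref{cor:two} gives a connection $U$ for the new potential, and it has zero energy. Wherever $r=|U|\geq\rho$ we have
\[
\big(\tfrac12|U|^2\big)''=2w(r)+rw'(r)>0.
\]
So $|U|$ cannot attain a maximum there. Hence $U$ stays in $B_\rho$, and it is a connection for $W$.

Thus (A3) settles the existence of minimizing connections for all radial bounds, and the existence of arbitrary connections for power-law bounds. We do not know a characterization of the general pairs $(k,K)$ for which a connection, minimizing or not, must always exist.

\end{document}
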